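\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{\bf Weakly group-strategyproof mechanisms:\\ tight bounds for welfare maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deferred-acceptance auctions of Milgrom and Segal are \emph{weakly group-strategyproof}: no coalition has a joint lie that benefits all of its members. D\"utting, Gkatzelis and Roughgarden showed that these auctions lose an unbounded factor of the social welfare. This left open whether other weakly group-strategyproof mechanisms can do better.

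We settle the question for deterministic mechanisms. The best approximation ratio is $(1+o(1))\ln m/\ln\ln m$ for knapsack auctions of capacity $m$, and $\Theta(\log n)$ for $n$ agents under downward-closed constraints. The lower bounds make no assumption on the format or the running time of the mechanism. They follow from a characterization of weak group-strategyproofness, which we obtain by restricting the mechanism to two-values domains.
\end{abstract}

\section{Introduction}

A strategyproof mechanism is safe against the lies of a single agent, but it may fail badly when several agents lie together. The following requirement is a mild protection against such behavior:
\begin{quote}
Whenever a group of agents misreports, some member of the group gains nothing.
\end{quote}
Mechanisms with this property are called \emph{weakly group-strategyproof}. The VCG mechanism is not one of them~\cite{AM06}. Suppose that one agent values a pair of items at $10$, and two others want one item each, at value $4$. If everybody is truthful, the first agent wins. If the other two both bid $10$, each of them gets her item for free. They need no side payment to agree on this.

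For agents who either win or lose, the best known results are far apart:
\begin{itemize}
\item Strategyproof mechanisms can maximize the social welfare exactly.
\item \emph{Deferred-acceptance} (or \emph{clock}) auctions~\cite{MS20} are the standard way to obtain weak group-strategyproofness. They cannot guarantee a constant fraction of the optimum, even for knapsack auctions~\cite{DGR17}.
\end{itemize}
The second result, due to D\"utting, Gkatzelis and Roughgarden, leaves open whether the loss is caused by the incentive requirement or only by the auction format. In particular, is there a weakly group-strategyproof knapsack auction with a constant approximation ratio? Lower bounds for clock auctions follow the steps of the auction, and a general mechanism has no steps to follow. The distinction can matter a great deal. Ron and Schoepflin~\cite{RS25} point out a multi-parameter setting where weak group-strategyproofness costs nothing while obvious strategyproofness costs a linear factor, and they ask about the power of weakly group-strategyproof mechanisms in other auction settings.

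\subsection{Our contribution}

We show that the loss is caused by the incentive requirement. Throughout, mechanisms are deterministic, losers pay nothing, and winners pay at most their bids. We prove the following:
\begin{itemize}
\item Up to the treatment of ties, weak group-strategyproofness is equivalent to a simple condition on the prices that the agents face (Section~\ref{sec:char}).
\item On any finite grid of positive values, every such mechanism can be replaced by one in which the winners are \emph{non-bossy} and their payments alone certify the approximation ratio (Section~\ref{sec:reduction}).
\item For downward-closed constraints, the ratio is at least $(1-o(1))\ln n$, already with two maximal feasible sets. Thus the $O(\log n)$ clock auction of~\cite{CGS22} is optimal, up to a constant factor, among all weakly group-strategyproof mechanisms (Section~\ref{sec:dc}).
\item For knapsack auctions, the best ratio is $(1+o(1))\ln m/\ln\ln m$, and a polynomial-time deferred-acceptance auction attains it (Section~\ref{sec:knapsack}).
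\end{itemize}
To our knowledge, no superconstant lower bound for this class of mechanisms was known in either setting.

Our starting point is an idea from the work of Mihal\'ak, Penna and Widmayer~\cite{MPW15} on bribeproof mechanisms. When each agent has only \emph{two possible values}, resistance to coalitions becomes a combinatorial condition on the \emph{influence} of the agents on each other. For their mechanisms and binary allocations, this condition is non-bossiness together with monotonicity. They then constrain mechanisms for larger domains by looking at two-values subdomains.

We apply this idea to coalitions of any size that cannot exchange money. Any two bid profiles span a domain with at most two values per agent. On this domain we derive the following condition (Theorem~\ref{th:char}):
\begin{quote}
\emph{No mutual influence:} When a group of agents changes its bids, some member faces the same price as before, or else both of her prices are at least the smaller of her two bids.
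\end{quote}
The definition only forbids changes that \emph{help} every member. The condition also forbids changes that help some members and hurt all the others. It is strong enough to give a fixed-point theorem: there is exactly one profile in which the losers bid their values and the winners bid just enough to win. At that profile the welfare is essentially the revenue. The lower bounds then follow by choosing distributions whose revenue is small.

\subsection{Related work}

Milgrom and Segal~\cite{MS20} introduced deferred-acceptance auctions and proved that they are weakly group-strategyproof. The acyclic cost-sharing mechanisms of~\cite{MRS09} are a close precursor. For knapsack auctions, \cite{DGR17} gave a deferred-acceptance auction of ratio $O(\log m)$, and showed that no such auction has ratio $\log^{c}m$ for a constant $c<1$. Ferraioli, Penna and Ventre~\cite{FPV21} proved a polylogarithmic lower bound for obviously strategyproof knapsack auctions. Obvious strategyproofness implies weak group-strategyproofness~\cite{Li17}, so our lower bounds apply to that class as well.

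For general downward-closed constraints, Christodoulou, Gkatzelis and Schoepflin~\cite{CGS22} gave a deterministic clock auction of ratio $O(\log n)$. Randomized and Bayesian clock auctions are studied in~\cite{CGS22,FGGS22}. A recent preprint~\cite{Tight26} proves an $\Omega(\log n)$ lower bound for deterministic clock auctions. It also proves a tight superconstant bound for randomized ones, which extends to obviously strategyproof auctions. Theorem~\ref{th:dc} extends the deterministic bound to all weakly group-strategyproof mechanisms. Example~\ref{ex:cyclic} shows that these need not be clock auctions, even when the winners are non-bossy.

The stronger notion of group-strategyproofness, in which indifferent agents also join coalitions, is characterized for cost sharing in~\cite{PV12}. Variants of non-bossiness are known to be \emph{sufficient} for a strategyproof mechanism to be weakly group-strategyproof~\cite{Mut05,BBM16}, and non-bossy mechanisms with payments are studied in~\cite{PSZ23}. Theorem~\ref{th:reduction} goes in the opposite direction. Its conclusion is close to the winner privacy of~\cite{MS20}, but involves no sequential protocol.

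Several of our tools come from elsewhere. On a two-values domain, our condition takes the form of the Szab\'o--Welzl condition for unique sink orientations~\cite{SW01}. The first half of the proof of Lemma~\ref{le:cube} reproves a theorem of Bosshard and G\"artner~\cite{BG17} on minimal violations of that condition. Similar unique fixed points occur in the work of Baumeler and Wolf~\cite{BW16a,BW16b} on processes without causal order. The equal-revenue distribution is a standard source of lower bounds for auctions~\cite{GHKSW06}. Finally, the last phase of our knapsack auction trades rejected welfare against revenue, in the spirit of~\cite{GST24}.

\subsection{Preliminaries}

The agents form a set $N$ of size $n$. A public family $\F\subseteq 2^N$, closed under taking subsets, lists the groups that can win together. Agent $i$ has a private value $v_i\ge 0$ for winning. We write
\[
v(S)=\sum_{i\in S}v_i,\qquad \opt(v)=\max_{S\in\F}v(S),\qquad H_k=\sum_{j=1}^k\frac1j .
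\]
For two profiles $x$ and $y$, let $D(x,y)=\{i: x_i\neq y_i\}$.

A \textbf{mechanism} maps each bid profile $y\in\mathbb{R}_{\ge0}^N$ to a set of winners $A(y)\in\F$ and to payments $p_i(y)$. Losers pay $0$, and a winner pays between $0$ and her bid. An agent of value $\theta$ has utility $u_i(y;\theta)=\theta-p_i(y)$ if she wins, and $0$ otherwise. The mechanism is \textbf{$\alpha$-approximate}, for $\alpha\ge1$, if $\alpha\cdot v(A(v))\ge\opt(v)$ for all $v$.

The mechanism is \textbf{weakly group-strategyproof (WGSP)} if there are no profiles $x\ne y$ such that
\begin{equation}\label{eq:violation}
u_i(y;x_i)>u_i(x;x_i)\qquad\text{for all } i\in D(x,y).
\end{equation}
Allowing truthful members in the coalition gives the same notion, since they can be dropped from it. Excluding \eqref{eq:violation} only for $|D(x,y)|=1$ gives \textbf{strategyproofness}.

\begin{example}[two problems]\label{ex:problems}
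In the \emph{two-groups auction}, $N$ is the disjoint union of two sets $N_1,N_2$ of $k$ agents each. A set is feasible if it lies inside one of them. In a \emph{knapsack auction} of capacity $m$, agent $i$ has a public size $s_i\in\{1,\dots,m\}$. A set is feasible if its total size is at most $m$.
\end{example}

\begin{fact}\label{fa:prices}
In a strategyproof mechanism, each agent $i$ faces a \emph{price} $t_i(y)\in[0,\infty]$ that does not depend on $y_i$. She wins if $y_i>t_i(y)$, loses if $y_i<t_i(y)$, and pays $t_i(y)$ when she wins.
\end{fact}
\begin{proof}
Fix the other bids. By strategyproofness, all winning bids of $i$ lead to the same payment. Call it $t_i$, with $t_i=\infty$ if no bid wins. A lower bid loses, since nobody pays more than her bid. A loser whose value exceeds $t_i$ would gain by making a winning bid.
\end{proof}

A \textbf{deferred-acceptance auction} starts with all agents active. In each step it either stops, or gives scores to some of the active agents and rejects the one of lowest score, breaking ties by index. Each score is an increasing function of the agent's own bid. These functions, the set of scored agents, and the decision to stop depend only on the sequence of agents rejected so far and on their bids. The remaining agents win, and each pays the infimum of her winning bids. A proof of the next fact is in Appendix~\ref{app:da}.

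\begin{fact}[\cite{MS20}]\label{fa:da}
Every deferred-acceptance auction is WGSP.
\end{fact}

\section{A characterization from two-values domains}\label{sec:char}

We measure the influence on an agent by the change in her price, ignoring changes above the smaller of her two bids.

\begin{definition}[no mutual influence]
Consider a strategyproof mechanism and two profiles $x\neq y$. An agent $i\in D(x,y)$ is \emph{influenced} between $x$ and $y$ if
\[
\min\{t_i(x),L_i\}\neq\min\{t_i(y),L_i\},\qquad\text{where } L_i=\min\{x_i,y_i\}.
\]
The mechanism has \emph{no mutual influence} if, for all $x\ne y$, some agent in $D(x,y)$ is not influenced.
\end{definition}

\begin{theorem}\label{th:char}
Every WGSP mechanism has no mutual influence. Conversely, a strategyproof mechanism with no mutual influence is WGSP, provided that agents who bid exactly their price lose.
\end{theorem}

The proof rests on a lemma about two-values domains, which we identify with cubes. Given $f:\{0,1\}^d\to\{0,1\}^d$, call two distinct vertices $z,z'$ \emph{opposed} if $f_i(z)\ne f_i(z')$ for all $i\in D(z,z')$.

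\begin{lemma}\label{le:cube}
If $f$ has an opposed pair, then it has an opposed pair $z,z'$ such that $f_i(z)=0$ and $f_i(z')=1$ for all $i\in D(z,z')$.
\end{lemma}
\begin{proof}
Take an opposed pair at minimum Hamming distance. Restrict $f$ to the subcube spanned by this pair, and keep only the coordinates in which the pair differs. It suffices to prove the lemma for the restriction. We may thus assume that $d\ge1$, that an opposed pair exists, and that every opposed pair has the form $z,\bar z$, where the bar flips all coordinates.

We first show that
\begin{equation}\label{eq:dual}
f(\bar z)=\overline{f(z)}\qquad\text{for all } z.
\end{equation}
Let $s(z)=z\oplus f(z)$, and let $\nu(w)$ be the number of vertices $z$ with $s(z)=w$. Distinct vertices $z,z'$ are opposed if and only if $s(z)$ and $s(z')$ agree on $D(z,z')$.

Fix a coordinate $i$ and one of the two facets on which $z_i$ is constant. This facet contains no opposed pair. Hence the map $z\mapsto(s_j(z))_{j\ne i}$ is injective on it, and so it is a bijection onto $\{0,1\}^{d-1}$. Counting over both facets gives
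\[
\nu(w)+\nu(w\oplus e_i)=2\qquad\text{for all } w \text{ and } i,
\]
where $e_i$ is the $i$th unit vector. The opposed pair gives some $w$ with $\nu(w)\ge2$. Since the cube is connected, $\nu$ takes only the values $0$ and $2$. So for every $z$ there is $z'\neq z$ with $s(z')=s(z)$. These two vertices are opposed, hence $z'=\bar z$. This proves \eqref{eq:dual}.

We next show that $f$ is injective. Suppose $f(z)=f(z')$. By \eqref{eq:dual}, $f(z)$ and $f(\overline{z'})$ differ in every coordinate, so $z$ and $\overline{z'}$ are distinct and opposed. Therefore $\overline{z'}=\bar z$, that is, $z'=z$.

It follows that $f$ is surjective. Choose $z$ with $f(z)=(0,\dots,0)$. Then $f(\bar z)=(1,\dots,1)$ by \eqref{eq:dual}, and $z,\bar z$ is the required pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Suppose that $x\ne y$ and that every $i\in D(x,y)$ is influenced. Let $c_i$ be the larger of $\min\{t_i(x),L_i\}$ and $\min\{t_i(y),L_i\}$. Then $c_i\le L_i$, and exactly one of $t_i(x),t_i(y)$ is smaller than $c_i$.

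Consider the domain of all profiles $z$ with $z_i\in\{x_i,y_i\}$ for every $i$. It is a cube whose coordinates are the agents in $D(x,y)$. For each of these agents, set
\[
f_i(z)=\begin{cases}1&\text{if } t_i(z)<c_i,\\ 0&\text{otherwise.}\end{cases}
\]
Then $x$ and $y$ are opposed. By Lemma~\ref{le:cube}, the domain contains $z\ne z'$ with
\[
t_i(z')<c_i\le t_i(z)\qquad\text{for all } i\in D(z,z').
\]
Each such agent has $z_i,z'_i\ge c_i$. So she wins at $z'$, and
\[
u_i(z';z_i)=z_i-t_i(z')>z_i-c_i\ge\max\{z_i-t_i(z),0\}=u_i(z;z_i).
\]
Hence the mechanism is not WGSP.

For the converse, suppose that \eqref{eq:violation} holds. Every $i\in D(x,y)$ wins at $y$, so $t_i(y)<y_i$ by the assumption on ties. Moreover, $x_i-t_i(y)>\max\{x_i-t_i(x),0\}$. Together these give $t_i(y)<\min\{t_i(x),L_i\}$, so every agent in $D(x,y)$ is influenced.
\end{proof}

The condition does not force any order on the agents. The next example adapts a three-party process from~\cite{BW16a}.

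\begin{example}[a clock is not necessary]\label{ex:cyclic}
There are three agents, indexed modulo $3$, and all sets are feasible. Agent $i$ has price $0$ if $v_{i-1}>1$ and $v_{i+1}\le1$, and price $1$ otherwise. She wins if her bid exceeds her price.

To gain, an agent must bring her price down to $0$. She cannot do so alone, and no profile gives price $0$ to two agents. So the mechanism is WGSP. No ascending clock auction implements it: each agent wins for free at some profile of positive values, so no price can be the first to rise.
\end{example}

\section{Removing the influence of the winners}\label{sec:reduction}

In a WGSP mechanism, a winner may still affect the others by changing her bid. We now show that this freedom does not improve the approximation ratio.

\begin{theorem}\label{th:reduction}
Suppose that $\F$ admits an $\alpha$-approximate WGSP mechanism. Let $V=\prod_{i\in N}V_i$, where each $V_i$ is a nonempty finite set of positive numbers. Then there are functions $\tau_i:V\to V_i\cup\{\infty\}$, with $\tau_i(v)$ independent of $v_i$, such that
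\[
W(v)=\{i: v_i\ge\tau_i(v)\}\qquad\text{and}\qquad b_i(v)=\min\{v_i,\tau_i(v)\}
\]
satisfy the following for all $v\in V$:
\begin{enumerate}
\item The set $W(v)$ is feasible.
\item If some $i\in W(v)$ replaces $v_i$ by another value in $V_i$ that is at least $\tau_i(v)$, then $W$ and $b$ do not change.
\item The prices of the winners satisfy
\begin{equation}\label{eq:certificate}
\alpha\sum_{i\in W(v)}\tau_i(v)\ \ge\ \opt(b(v)).
\end{equation}
\end{enumerate}
\end{theorem}

Fix a WGSP mechanism. A finite grid of bids $G=\prod_i G_i$ is \emph{tie-free} if $z_i\ne t_i(z)$ for all $z\in G$ and all $i$. On such a grid, the least winning bid of agent $i$ is
\[
\ell_i(z)=\min\{g\in G_i: g>t_i(z)\},\qquad\text{with }\min\emptyset=\infty .
\]

\begin{definition}[settled agent]
Agent $i$ with value $v_i\in G_i$ is \emph{settled} at $b\in G$ if $b_i=\min\{v_i,\ell_i(b)\}$.
\end{definition}

\begin{lemma}\label{le:fixed}
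Let $G$ be tie-free. For every $v\in G$ there is exactly one $b\in G$ at which all agents are settled. Moreover, for every $i$ there is $\tau_i\in G_i\cup\{\infty\}$, depending only on the values of the other agents, such that $b_i=\min\{v_i,\tau_i\}$, and $i\in A(b)$ if and only if $v_i\ge\tau_i$.
\end{lemma}
\begin{proof}
We begin with an observation:
\begin{quote}
$(*)$\quad If $j$ is settled at both $b$ and $b'$ for the same value $v_j$, and $b_j\ne b'_j$, then $j$ is influenced between $b$ and $b'$.
\end{quote}
To see this, let $b_j<b'_j\le v_j$. Then $\ell_j(b)=b_j$, so $t_j(b)<b_j$. Also $\ell_j(b')\ge b'_j>b_j$, so $t_j(b')\ge b_j$. Since $b_j$ is the smaller of the two bids, $(*)$ follows.

Fix a set $S$ of agents, their values, and the bids of all other agents. We claim that exactly one choice of bids in the grid makes all agents of $S$ settled. Two different choices would contradict Theorem~\ref{th:char}, because of $(*)$. We prove existence by induction on $|S|$, the empty set being trivial.

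Choose any $i\in S$. For each $g\in G_i$, the induction hypothesis gives a unique profile $b^g$ in which $i$ bids $g$ and all agents of $S\setminus\{i\}$ are settled. Let $g<g'$. By $(*)$, every agent of $D(b^g,b^{g'})$ other than $i$ is influenced. Theorem~\ref{th:char} implies that $i$ is not, that is,
\begin{equation}\label{eq:same}
\min\{t_i(b^g),g\}=\min\{t_i(b^{g'}),g\}.
\end{equation}
Let $\tau_i$ be the least $g\in G_i$ with $t_i(b^g)<g$, or $\infty$ if there is none. It does not depend on $v_i$. There are two cases:
\begin{description}
\item[($v_i<\tau_i$)] Here $t_i(b^{v_i})\ge v_i$, so $\ell_i(b^{v_i})>v_i$ and $i$ is settled at $b^{v_i}$. She loses there, because the grid is tie-free.
\item[($v_i\ge\tau_i$)] Every $g<\tau_i$ in $G_i$ has $t_i(b^g)\ge g$. By \eqref{eq:same} with $g'=\tau_i$, it also has $t_i(b^{\tau_i})\ge g$. Since $t_i(b^{\tau_i})<\tau_i$, we get $\ell_i(b^{\tau_i})=\tau_i$. So $i$ is settled at $b^{\tau_i}$, and she wins there.
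\end{description}
This completes the induction. For $S=N$, the two cases prove the second statement of the lemma, because $i$ was arbitrary and $b$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Let $\varepsilon>0$. Choose factors $\gamma_i$ independently and uniformly from a set of $K>n|V|$ numbers in $[1,1+\varepsilon]$. Fix $v\in V$, an agent $i$, and the factors of the other agents. At most one choice of $\gamma_i$ makes $\gamma_iv_i$ equal to the price of $i$ at the profile $(\gamma_jv_j)_{j\in N}$. By a union bound, the grid with $G_i=\gamma_iV_i$ is tie-free for some choice of the factors.

Apply Lemma~\ref{le:fixed} to this grid, and divide the value, the bid and the threshold $\tau_i$ of each agent $i$ by $\gamma_i$. This defines $\tau_i$, $b$ and $W$ on $V$. The set $W(v)$ is the set of winners of the given mechanism at the profile $(\gamma_ib_i(v))_{i\in N}$, so it is feasible. If a winner changes her value as in the second item, all agents remain settled at this profile. The second item therefore follows from uniqueness.

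The approximation guarantee at the same profile gives
\[
\opt(b(v))\le\opt\big((\gamma_ib_i(v))_{i\in N}\big)\le\alpha\sum_{i\in W(v)}\gamma_ib_i(v)\le(1+\varepsilon)\,\alpha\sum_{i\in W(v)}\tau_i(v).
\]
There are only finitely many families of functions $(\tau_i)_{i\in N}$ on $V$. One of them works for arbitrarily small $\varepsilon$, and it satisfies \eqref{eq:certificate}.
\end{proof}

\begin{remark}
Serving $W(v)$ at prices $\tau_i(v)$ is itself $\alpha$-approximate on $V$. Indeed, $v$ and $b(v)$ differ only on $W(v)$, so \eqref{eq:certificate} gives
$\opt(v)\le\opt(b(v))+\sum_{i\in W(v)}(v_i-\tau_i(v))\le\alpha\, v(W(v))$.
\end{remark}

\section{Tight bounds for two problems}

By \eqref{eq:certificate}, the revenue must be at least a $1/\alpha$ fraction of the value of every feasible set of losers. We draw the values independently, from distributions for which this requires a large $\alpha$. Note that $\tau_i(v)$ and $v_i$ are then independent random variables.

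\subsection{Downward-closed constraints}\label{sec:dc}

\begin{theorem}\label{th:dc}
For $k\ge3$, every $\alpha$-approximate WGSP mechanism for the two-groups auction has
\[
\alpha\ge\ln k-2\ln\ln k-2 .
\]
\end{theorem}
\begin{proof}
Let $M=\lfloor k/\ln^2k\rfloor\ge1$, and apply Theorem~\ref{th:reduction} with $V_i=\{1,\dots,M\}$. Draw the values independently with $\Pr[v_i\ge j]=1/j$ for $1\le j\le M$.

If $X_1,X_2$ are independent, each with mean $\mu$ and variance $\sigma^2$, then $\E|X_1-X_2|\le\sqrt2\,\sigma$. Hence
\begin{equation}\label{eq:minmax}
\E\min\{X_1,X_2\}\ge\mu-\sigma/\sqrt2,\qquad \E\max\{X_1,X_2\}\le\mu+\sigma/\sqrt2 .
\end{equation}

Consider first the right-hand side of \eqref{eq:certificate}. One of the groups has no winner, and $b(v)$ agrees with $v$ on that group. So $\opt(b(v))\ge\min\{v(N_1),v(N_2)\}$. We have $\E v_i=H_M$ and $\E v_i^2=\sum_{j=1}^M(2j-1)/j\le2M$. By \eqref{eq:minmax},
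\[
\E\opt(b(v))\ge kH_M-\sqrt{kM}.
\]

Now consider the revenue. Condition on the values of all agents except $i$. If $\tau_i$ is finite, then $i$ pays $1$ in expectation, and with probability $1/M$ she is a winner of value $M$. If $\tau_i=\infty$, both quantities are zero. Let $Y_g$ be the number of agents of value $M$ in $N_g$. Since all winners belong to one group,
\[
\E\sum_{i\in W(v)}\tau_i(v)=M\cdot\E\,\big|\{i\in W(v):v_i=M\}\big|\le M\cdot\E\max\{Y_1,Y_2\}\le k+\sqrt{kM}.
\]
The last step uses \eqref{eq:minmax}, as $Y_g$ has mean $k/M$ and variance at most $k/M$.

Put $\delta=1/\ln k<1$, so that $\sqrt{kM}\le\delta k$. Taking expectations in \eqref{eq:certificate} gives
\[
\alpha\ge\frac{H_M-\delta}{1+\delta}\ge(1-\delta)(\ln k-2\ln\ln k-\delta)\ge\ln k-2\ln\ln k-2,
\]
where we used $H_M\ge\ln(M+1)\ge\ln k-2\ln\ln k$.
\end{proof}

The water-filling clock auction~\cite{CGS22} is deterministic, WGSP and $O(\log n)$-approximate for every downward-closed $\F$. It is stated for a known positive lower bound on the nonzero values. Our proof evaluates the mechanism only on bids in $[1,2M]$, so it applies under that assumption too.

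\begin{corollary}
In the worst case over downward-closed constraints on $n$ agents, the best ratio of a WGSP mechanism is $\Theta(\log n)$, and it is at least $(1-o(1))\ln n$.
\end{corollary}

For the two-groups auction itself, the leading constant $1$ is exact (Appendix~\ref{app:two}).

This auction is also a combinatorial auction. Arrange $k^2$ items in a square, and let each agent of $N_1$ want her own row and each agent of $N_2$ her own column. The case $k=2$ appears in~\cite{MPW15}.

\begin{corollary}
Every WGSP mechanism for combinatorial auctions with $m$ items has ratio at least $(\frac12-o(1))\ln m$, even for single-minded bidders with publicly known bundles.
\end{corollary}

\subsection{Knapsack auctions}\label{sec:knapsack}

We use the instance of~\cite{DGR17}, with $m$ small agents of size $1$ and one large agent of size $m$.

\begin{theorem}\label{th:knapsack-lower}
For every $\varepsilon\in(0,1)$ and all sufficiently large $m$, no WGSP mechanism for this knapsack auction is $(1-\varepsilon)\frac{\ln m}{\ln\ln m}$-approximate.
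\end{theorem}
\begin{proof}[Main ideas (the full proof is in Appendix~\ref{app:lower})]
Let $\beta=\ln m/\ln\ln m$. We tilt the equal-revenue distribution so that each extra unit of expected revenue costs $\beta$ units of rejected value. By \eqref{eq:certificate}, a mechanism of ratio $(1-\varepsilon)\beta$ cannot afford this rate, so it can extract little from the small agents. We give the large agent a value that is too low for her to win, but too high to be covered by this revenue.
\end{proof}

The matching mechanism is shown in Figure~\ref{fig:knapsack}. Its first two phases reduce the instance to one large agent against a feasible set of small agents. The third phase decides between them.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Parameters:} integers $q\ge2$, $\beta\ge1$ and $\rho\ge e^{H_m/\beta}$. Agent $i$ is \emph{small} if $s_i\le m/q$, and \emph{large} otherwise.
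\begin{enumerate}
\item While the active small agents have total size above $m$, reject the one with the least $v_i/s_i$.
\item While at least two large agents are active, reject the one with the least $v_i$.
\item While a large agent and $k\ge1$ small agents are active, let $R$ be the sum of the bids rejected so far in this phase. Give the large agent $j$ the score $v_j/\rho$, and each active small agent $i$ the score $kv_i-R/\beta$. Reject the agent of lowest score.
\end{enumerate}
Ties are broken by index. The remaining agents win and pay the infimum of their winning bids.
\end{minipage}}
\caption{A deferred-acceptance knapsack auction.}
\label{fig:knapsack}
\end{figure}

\begin{theorem}\label{th:knapsack-upper}
For suitable parameters, the mechanism in Figure~\ref{fig:knapsack} is WGSP, runs in polynomial time, and is $(1+o(1))\frac{\ln m}{\ln\ln m}$-approximate for every knapsack auction of capacity $m$.
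\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\begin{corollary}
The best ratio for knapsack auctions of capacity $m$ is $(1+o(1))\ln m/\ln\ln m$, both among WGSP mechanisms and among deferred-acceptance auctions.
\end{corollary}

\section{Conclusion and open questions}

For deterministic mechanisms and in the worst case, weak group-strategyproofness costs as much welfare as running a clock auction. This holds up to a constant factor for downward-closed constraints, and up to lower-order terms for knapsack auctions. The reason is visible on two-values domains: if a group can influence all of its members, then some group can help all of its members.

Several questions remain open. Our bounds concern deterministic mechanisms, and we do not know whether a distribution over WGSP mechanisms can achieve a constant ratio for all downward-closed constraints. The proof of Theorem~\ref{th:char} uses coalitions of every size, so mechanisms that resist only small coalitions may do better. It also uses that losers neither pay nor receive money. Finally, the question of~\cite{RS25} about additive bidders with several items is not covered by our characterization.

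\appendix

\section{Postponed proofs}

\subsection{Proof of Fact~\ref{fa:da}}\label{app:da}

\begin{proof}
Consider the run on a profile $y$, and a winner $i$. Let $I_i$ be the set of bids with which $i$ would beat the rejected agent in every step of this run in which $i$ is scored. With a bid in $I_i$, the run is unchanged. With any other bid, $i$ is rejected at the first step where she fails. So $I_i$ is her set of winning bids. It is closed upwards, and it depends only on the sequence of rejected agents and their bids.

Suppose that \eqref{eq:violation} holds. Truthful utilities are nonnegative, so every $i\in D(x,y)$ wins at $y$ and pays less than $x_i$. Hence $x_i\in I_i$. By induction on the steps, the runs on $x$ and $y$ reject the same agents in the same order, and these agents have the same bids. Thus the winners and the payments coincide, contradicting \eqref{eq:violation}.
\end{proof}

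\subsection{Proof of Theorem~\ref{th:knapsack-lower}}\label{app:lower}

\begin{proof}
Let
\[
\beta=\frac{\ln m}{\ln\ln m},\qquad \alpha=(1-\varepsilon)\beta,\qquad M=\left\lfloor\frac{m}{\ln^2m}\right\rfloor,
\]
and suppose that an $\alpha$-approximate WGSP mechanism exists. All asymptotic notation refers to $m\to\infty$ with $\varepsilon$ fixed.

\paragraph{The distribution.}
Define $r_1=1$ and $r_{j+1}=r_j\big(1+\frac1{\beta(j+1)}\big)$, and let $a_j=jr_j$. The small agents have independent values in $\{a_1,\dots,a_M\}$, with $\Pr[v_i\ge a_j]=1/j$. For $l<M$, the value $a_l$ has probability $1/(l(l+1))$. Hence, for $j\le M$,
\begin{equation}\label{eq:tail}
\E\big[v_i\cdot\mathbf 1\{v_i<a_j\}\big]=\sum_{l<j}\frac{r_l}{l+1}=\beta\sum_{l<j}(r_{l+1}-r_l)=\beta(r_j-1).
\end{equation}
In particular, the mean is $\mu=\beta(r_M-1)+r_M\ge r_M$. Since $\beta\ge1$, we have $1+\frac1{\beta l}\ge(1+\frac1l)^{1/\beta}$. Using $m^{1/\beta}=\ln m$, we get
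\begin{equation}\label{eq:rM}
r_M\ge\Big(\frac{M+1}2\Big)^{1/\beta}\ge\Big(\frac m{2\ln^2m}\Big)^{1/\beta}=(1-o(1))\ln m .
\end{equation}
The large agent has the single possible value $T=m\mu/(2\alpha)$.

Apply Theorem~\ref{th:reduction} to these sets of values. Let $P$ be the sum of the prices $\tau_i$ of the small winners, and let $Q$ be the total value of the small losers. We bound the expectation of
\[
Z=P-Q/\beta
\]
in two ways.

\paragraph{Upper bound on $\E Z$.}
Fix a small agent $i$ and condition on the other values. If $\tau_i=a_j$, then by \eqref{eq:tail} her expected contribution to $Z$ is $a_j/j-(r_j-1)=1$. If $\tau_i=\infty$, her contribution is negative. Therefore
\begin{equation}\label{eq:Zupper}
\E Z\le m .
\end{equation}

\paragraph{Lower bound on $\E Z$.}
Let $X$ be the total value of the small agents. There are two cases:
\begin{description}
\item[($X>\alpha T$)] If the large agent were in $W(v)$, no small agent would be. Then \eqref{eq:certificate} would give $\alpha T\ge\opt(b(v))\ge X$, which is false. So all winners are small, and \eqref{eq:certificate} gives $\alpha P\ge\max\{T,P+Q\}$. Thus
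\[
Z\ge P-\alpha P/\beta=\varepsilon P\ge\varepsilon T/\alpha .
\]
\item[($X\le\alpha T$)] Here $Z\ge-X/\beta\ge-T$.
\end{description}
Let $\delta$ be the probability of the second case. We have $\E X=m\mu=2\alpha T$ and $\operatorname{Var}X\le ma_M\mu\le mM\mu^2$. Chebyshev's inequality gives $\delta\le4M/m\le4/\ln^2m$. Since $\alpha\le\ln m$, we have $\delta=o(1/\alpha)$. For large $m$ it follows that
\[
\E Z\ge T\Big(\frac{(1-\delta)\varepsilon}\alpha-\delta\Big)\ge\frac{\varepsilon T}{2\alpha}=\frac{\varepsilon m\mu}{4\alpha^2}\ge\frac{\varepsilon m(r_M-1)}{4\beta}.
\]
By \eqref{eq:rM}, the last expression is at least $(\varepsilon/4-o(1))\,m\ln\ln m$. This contradicts \eqref{eq:Zupper}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:knapsack-upper}}\label{app:upper}

\begin{proof}
The mechanism is a deferred-acceptance auction, so it is WGSP by Fact~\ref{fa:da}. It has at most $n$ steps. Each score is affine in the agent's bid, so each payment is the maximum of zero and of at most $n$ explicit thresholds. Thus it runs in polynomial time.

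Let $S$ be the set of small agents left after the first phase. Let $B$ be the value of the large agent left after the second phase, with $B=0$ if there is no large agent. The winners are a subset of $S$ or a single large agent, so they form a feasible set.

A feasible set contains fewer than $q$ large agents, each of value at most $B$. If the first phase rejects anybody, then $S$ has total size above $m-m/q$ and consists of the small agents with the highest ratios $v_i/s_i$. Otherwise $S$ contains all small agents. In both cases, every feasible set of small agents has value at most $\frac q{q-1}v(S)$. Hence
\begin{equation}\label{eq:opt}
\opt(v)\le qB+\frac q{q-1}\,v(S).
\end{equation}

We claim that the welfare $w$ of the mechanism satisfies
\begin{equation}\label{eq:w}
B\le\rho w\qquad\text{and}\qquad v(S)\le(\beta+1)w .
\end{equation}
This is clear if the third phase has no step. Otherwise there are two cases:
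\begin{description}
\item[(The large agent is rejected.)] At that step, each of the $k$ active small agents has $kv_i\ge R/\beta+B/\rho$. These agents win, so $w\ge R/\beta+B/\rho$. Since $v(S)=w+R$, both inequalities follow.
\item[(The large agent wins.)] Here $w=B$ and all of $S$ is rejected. The step with $k$ active small agents rejects a bid of at most $(R/\beta+B/\rho)/k$. It therefore multiplies $R+\beta B/\rho$ by at most $1+\frac1{\beta k}$. Since $|S|\le m$,
\[
v(S)\le\frac{\beta B}\rho\prod_{k=1}^{|S|}\Big(1+\frac1{\beta k}\Big)\le\frac{\beta B}\rho\,e^{H_m/\beta}\le\beta w .
\]
\end{description}
By \eqref{eq:opt} and \eqref{eq:w}, the ratio is at most $q\rho+(\beta+1)\frac q{q-1}$. For large $m$, put $h=1+\ln m\ge H_m$ and choose
\[
\beta=\left\lceil\frac h{\ln h-3\ln\ln h}\right\rceil,\qquad \rho=\left\lceil\frac h{\ln^3h}\right\rceil,\qquad q=\lceil\ln h\rceil .
\]
Then $\rho\ge e^{h/\beta}$ and $q\rho=O(h/\ln^2h)=o(\beta)$. So the ratio is at most $(1+o(1))\beta=(1+o(1))\ln m/\ln\ln m$.
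\end{proof}

\subsection{Tightness of Theorem~\ref{th:dc}}\label{app:two}

\begin{fact}
The two-groups auction admits an $H_k$-approximate deferred-acceptance auction.
\end{fact}
\begin{proof}
Score each active agent by her bid times the number of active agents in her group, and stop when one group is empty. Let $R$ be the highest score of a rejected agent, and consider the last step that rejects an agent of score $R$. At that step, all scores in the other group are at least $R$. They can change only if a member of that group is rejected, which would contradict the choice of the step. So these agents win, and the welfare is $w\ge R$.

An agent rejected from a group with $j$ active members has value at most $R/j$. Hence the losing group has total value at most $H_kR$, and the winning group has total value at most $w+(H_k-1)R$. Both are at most $H_kw$.
\end{proof}

\end{document}
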